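\documentclass[11pt,oneside]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\title{Hypothesis testing for stochastic PDEs driven by additive noise:\\
a short proof of asymptotic optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorems of Cialenco and Xu on asymptotically most powerful tests for the drift coefficient of the fractional stochastic heat equation. One argument covers both large times and a large number of Fourier modes. It uses four cumulants of the log-likelihood ratio under the null hypothesis and one Fourier estimate for sums of squared Gaussians, and it needs no large deviation theory. The large time theorem is obtained exactly as stated. In the theorem for a large number of modes, one term of a constant has the wrong sign; we prove the corrected statement and show that the correction is necessary.
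\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the test of $\theta=\theta_0$ against $\theta=\theta_1$, where $\theta$ is the drift coefficient of a fractional heat equation with additive noise, and the data are the first $N$ Fourier modes of one path on $[0,T]$. Estimation from such data goes back to H\"ubner, Khasminskii and Rozovskii \cite{HKR}; see the surveys of Lototsky \cite{Lot} and Cialenco \cite{Cia}. The testing problem was taken up by Cialenco and Xu \cite{CX}. They gave explicit likelihood ratio tests and showed that, as $T\to\infty$ or as $N\to\infty$, these have asymptotically the smallest Type~II error among all tests whose Type~I error obeys a second order constraint. Their sequel \cite{CX2} bounds the errors for finite $T$ and $N$.

The proof in \cite{CX}, the only one we know of, rests on sharp large deviations in the manner of Bercu and Rouault \cite{BR}. It tilts the measure under the alternative, expands the resulting characteristic function, and bounds its explicit factors in the complex plane. It then carries out one Fourier argument for the Type~II error and another for the Type~I error. Each regime requires its own set of estimates.

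Two observations remove most of this work. First, the Type~II error of a likelihood ratio test is an exponential average of increments of the \emph{null} distribution function of the log-likelihood ratio. A uniform one-term expansion of that function therefore yields both errors. Second, the log-likelihood ratio is a constant minus a weighted sum of squared independent Gaussians. The characteristic function of such a sum can be controlled on the whole line by its cumulants, with no knowledge of the weights. The model then enters only through four derivatives of a real function at zero, and the two regimes differ only in the final substitution.

The ingredients have precedents. Strassen \cite{Str} obtained the Neyman--Pearson Type~II error from an Edgeworth expansion under the null for independent observations; see also Moulin \cite{Mou}, and Bahadur and Rao \cite{BaR} for the underlying integral. The change of drift in Lemma~\ref{lem:cum} is a classical device, cf.\ Liptser and Shiryaev \cite[Chapter~17]{LS}, and the formula it produces agrees with the one in \cite{CX}. G\"orgens \cite{Gor} and Meng and Rei\ss{} \cite{MR} diagonalize the Ornstein--Uhlenbeck likelihood ratio for a fixed time horizon. One-term expansions on the second Wiener chaos appear in Nourdin and Peccati \cite{NP}, and our Lemma~\ref{lem:edge} is a special case of a theorem of Mansanarez, Poly and Swan \cite{MPS}, proved there by Malliavin calculus and Stein's method. We prove the case we need directly. No result of these papers, or of \cite{CX}, is used in the proofs.

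We recover all four theorems of \cite[Section~3.2]{CX}, with one correction. (Numbering refers to the arXiv version dated May 22, 2014, which is the text we worked from.) Theorem~3.7 there, on large $N$, is false as printed because of a sign in the constant defining the class of tests. We prove it with the sign reversed, show that no other constant is possible, and also find the optimal test for the class as printed.

Section~\ref{sec:setting} describes the model, Section~\ref{sec:testing} states the results, and Section~\ref{sec:proofs} proves them. The Appendix records two textbook facts. As a by-product, Remark~\ref{rem:joint} gives an optimal test when $N$ and $T$ grow together, a case left open in \cite{CX}. Composite hypotheses are not considered here.

\section{Mathematical Setting}\label{sec:setting}

Let $G\subset\bR^d$ be a bounded smooth domain. Let $h_k$ be orthonormal eigenfunctions of the Dirichlet Laplacian $\Delta$ on $G$, with eigenvalues $-\lambda_k^2$, where $0<\lambda_1\le\lambda_2\le\cdots$. By Weyl's law, $\lambda_k^2k^{-2/d}\to\varpi\in(0,\infty)$. As in \cite{CX}, the equation is
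\[
dU+\theta(-\Delta)^\beta U\,dt=\sigma\sum_{k\ge1}\lambda_k^{-\gamma}h_k\,dw_k(t),\qquad U(0)=0,
\]
with $\theta,\beta,\sigma>0$, $2\gamma>d$, and independent standard Brownian motions $w_k$. The Fourier modes $u_k=(U,h_k)$ are independent and satisfy
\[
du_k=-\theta\lambda_k^{2\beta}u_k\,dt+\sigma\lambda_k^{-\gamma}dw_k,\qquad u_k(0)=0.
\]
We write $\bP_\theta$ for the law of $(u_1,\dots,u_N)$ on $C([0,T];\bR^N)$, and set
\[
M=\sum_{k=1}^N\lambda_k^{2\beta},\qquad \tau_k=\lambda_k^{2\beta}T,\qquad n=MT=\sum_{k=1}^N\tau_k .
\]
The number $n$ plays the role of a sample size. Throughout, $\sim$ means that the ratio tends to one. Weyl's law gives
\begin{equation}\label{eq:weyl}
M\sim\frac{\varpi^\beta}{2\beta/d+1}\,N^{2\beta/d+1},\qquad N\to\infty .
\end{equation}

The measures $\bP_\theta$, $\theta>0$, are equivalent. Girsanov's formula, together with It\^o's identity $2\int_0^Tu_k\,du_k=u_k^2(T)-\sigma^2\lambda_k^{-2\gamma}T$, gives
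\begin{equation}\label{eq:LR}
\ln\frac{d\bP_\theta}{d\bP_{\theta_0}}=\frac{\theta-\theta_0}{2}\,(n-X)-\frac{\theta^2-\theta_0^2}{2}\,Y,
\end{equation}
where
\[
X=\sigma^{-2}\sum_{k=1}^N\lambda_k^{2\beta+2\gamma}u_k^2(T),\qquad
Y=\sigma^{-2}\sum_{k=1}^N\lambda_k^{4\beta+2\gamma}\int_0^Tu_k^2(t)\,dt .
\]

\section{Hypothesis Testing}\label{sec:testing}

\subsection{Formulation of the problem}

Fix $\theta_1>\theta_0>0$ and a level $\alpha\in(0,1)$, and put $L=d\bP_{\theta_1}/d\bP_{\theta_0}$. A test is a Borel rejection region $R\subset C([0,T];\bR^N)$. Its Type~I error is $\bP_{\theta_0}(R)$, and its Type~II error is $\cE(R)=1-\bP_{\theta_1}(R)$.

If $R^*=\{L\ge c\}$ with $c>0$, then $(\mathbf 1_{R^*}-\mathbf 1_R)(L-c)\ge0$ for every $R$. Integrating against $\bP_{\theta_0}$ yields the Neyman--Pearson inequality
\begin{equation}\label{eq:NP}
\cE(R)\ge\cE(R^*)-c\,\big(\bP_{\theta_0}(R)-\bP_{\theta_0}(R^*)\big).
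\end{equation}

We consider families of tests indexed by $T\to\infty$ or by $N\to\infty$, and drop the index when it is clear from the context.

\begin{definition}[\cite{CX}]
A family $(R^*)$ in a class $\cK$ is \emph{asymptotically the most powerful} in $\cK$ if $\liminf\cE(R)/\cE(R^*)\ge1$ for every $(R)\in\cK$.
\end{definition}

\subsection{Statement of main results}

Let $\Phi$ and $\phi$ be the standard normal distribution function and density, and let $q=\Phi^{-1}(\alpha)$. We use the constants
\[
a=\frac{(\theta_1-\theta_0)^2}{8\theta_0^2},\qquad
b=\frac{\theta_1^2-\theta_0^2}{\sqrt{8\theta_0^3}},\qquad
p=\frac{5\theta_1^2+6\theta_1\theta_0-3\theta_0^2}{8\theta_0(\theta_1+\theta_0)^2},
\]
and note that
\begin{equation}\label{eq:ab}
\frac ab=\frac1{\sqrt{2\theta_0}}\cdot\frac{\theta_1-\theta_0}{2(\theta_1+\theta_0)} .
\end{equation}

\subsubsection{Large time asymptotics}

Here $N$ is fixed. The first order constraint on the Type~I error does not single out any test.

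\begin{theorem}\label{th:negT}
No family of tests is asymptotically the most powerful in
$\cK^*_\alpha=\{(R_T):\limsup_{T\to\infty}\bP_{\theta_0}(R_T)\le\alpha\}$.
\end{theorem}

This contains \cite[Theorem~3.4]{CX}, which treats likelihood ratio tests. For $\delta\in\bR$, let $R_T^\delta=\{L\ge c_\alpha^\delta(T)\}$, where
\[
\ln c_\alpha^\delta(T)=-2\theta_0an-bq\sqrt n-b\delta\sqrt M,
\]
and put
\[
\alpha_1(\delta)=\phi(q)\left[\delta+\frac1{\sqrt{2\theta_0M}}\left(1-q^2+\frac{(\theta_1-\theta_0)N}{2(\theta_1+\theta_0)}\right)\right].
\]
These are the test and the constant of \cite{CX}, and the following is \cite[Theorem~3.5]{CX}.

\begin{theorem}\label{th:T}
For every $\delta\in\bR$, the family $(R_T^\delta)$ is asymptotically the most powerful in
\[
\cK_\alpha^\sharp(\delta)=\Big\{(R_T):\limsup_{T\to\infty}\sqrt T\,\big(\bP_{\theta_0}(R_T)-\alpha\big)\le\alpha_1(\delta)\Big\}.
\]
\end{theorem}

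\subsubsection{Asymptotics in the number of Fourier modes}

Here $T$ is fixed. The next statement contains \cite[Theorem~3.6]{CX}.

\begin{theorem}\label{th:negN}
No family of tests is asymptotically the most powerful in
$\widetilde\cK_\alpha=\{(R_N):\limsup_{N\to\infty}\bP_{\theta_0}(R_N)\le\alpha\}$.
\end{theorem}

Suppose that $\beta/d\ge1/2$. By \eqref{eq:weyl}, $N/\sqrt M$ tends to a limit $\nu$, which equals $0$ if $\beta/d>1/2$ and $\sqrt{2/\varpi^\beta}$ if $\beta/d=1/2$. The test of \cite{CX} is $\widehat R_N^\delta=\{L\ge\widehat c_\alpha^{\,\delta}(N)\}$, where
\[
\ln\widehat c_\alpha^{\,\delta}(N)=-2\theta_0an+aN-bq\sqrt n-b\delta\sqrt T .
\]
With $S=\sum_{k=1}^\infty e^{-2\theta_0\tau_k}\in(0,\infty)$, put
\begin{equation}\label{eq:alphahat}
\widehat\alpha_1(\delta)=\phi(q)\left[\delta+\frac1{\sqrt{2\theta_0T}}\left(1-q^2-\frac{(\theta_1-\theta_0)S}{2(\theta_1+\theta_0)}\right)+\frac{p\nu q}{T}\right].
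\end{equation}

\begin{theorem}\label{th:N}
Let $\beta/d\ge1/2$. For every $\delta\in\bR$, the family $(\widehat R_N^\delta)$ is asymptotically the most powerful in
\[
\widehat\cK_\alpha(\delta)=\Big\{(R_N):\limsup_{N\to\infty}\sqrt M\,\big(\bP_{\theta_0}(R_N)-\alpha\big)\le\widehat\alpha_1(\delta)\Big\}.
\]
\end{theorem}

This is \cite[Theorem~3.7]{CX}, except that the term containing $S$ has a plus sign there.

\begin{proposition}\label{prop:sign}
Theorem~\ref{th:N} fails if $\widehat\alpha_1(\delta)$ is replaced by any other real number. If $S$ is replaced by $-S$ in \eqref{eq:alphahat}, then $(\widehat R_N^{\delta'})$, with $\delta'=\delta+2aS/(b\sqrt T)$, is asymptotically the most powerful in the resulting class, and
$\cE(\widehat R_N^{\delta'})/\cE(\widehat R_N^{\delta})\to e^{-2aS}<1$.
\end{proposition}

\section{Proofs of the main results}\label{sec:proofs}

We treat the two regimes together. Fix $T_0>0$. In Sections~\ref{sec:cum} and~\ref{sec:errors}, limits are taken as $n\to\infty$ subject to $T\ge T_0$, and implied constants do not depend on $N$ or $T$. In this limit $N/n\to0$, because $N/M\to0$ as $N\to\infty$ by \eqref{eq:weyl}.

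\subsection{Cumulants of the log-likelihood ratio}\label{sec:cum}

Let $\kappa_j$ be the $j$th cumulant of $\ln L$ under $\bP_{\theta_0}$.

\begin{lemma}\label{lem:cum}
We have
\begin{align*}
\kappa_1&=-2\theta_0an+a\sum_{k=1}^N\big(1-e^{-2\theta_0\tau_k}\big),&
\kappa_2&=b^2(n-2pN)+O(1),\\
\kappa_3&=-\frac{6b^3}{\sqrt{2\theta_0}}\,n+O(N),&
\kappa_4&=O(n).
\end{align*}
\end{lemma}

\begin{proof}
For real $z$ near $0$, define
\[
\rho(z)=\sqrt{\theta_0^2+(\theta_1^2-\theta_0^2)z},\qquad
g(z)=\theta_0+(\theta_1-\theta_0)z-\rho(z),\qquad
f(z)=\frac{g(z)}{2\rho(z)},
\]
so that $g(0)=f(0)=0$. With this choice of $\rho$, the variable $Y$ cancels in \eqref{eq:LR}, and
\[
L^z=e^{g\,(n-X)/2}\,\frac{d\bP_\rho}{d\bP_{\theta_0}} .
\]
Under $\bP_\rho$, $X$ is the sum of the squares of independent centered Gaussians with variances $(1-e^{-2\rho\tau_k})/(2\rho)$. Hence
\begin{equation}\label{eq:cgf}
\ln\bE_{\theta_0}L^z=\frac n2\,g(z)-\frac12\sum_{k=1}^N\ln\Big(1+f(z)\big(1-e^{-2\rho(z)\tau_k}\big)\Big).
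\end{equation}
Put $H=-\frac12\ln(1+f)$. The $k$th mode contributes to the last term of \eqref{eq:cgf} the amount
\[
H(z)-\frac12\ln\Big(1-\frac{f(z)}{1+f(z)}\,e^{-2\rho(z)\tau_k}\Big).
\]
Since $f(0)=0$, the $j$th derivative of this logarithm at $z=0$ is a fixed linear combination of terms $\tau_k^{\,l}e^{-2m\theta_0\tau_k}$ with $l\ge0$ and $m\ge1$. It is therefore $O(e^{-\theta_0\tau_k})$. By Weyl's law, $\sum_ke^{-\theta_0\tau_k}$ is bounded for $T\ge T_0$, so
\[
\kappa_j=\frac n2\,g^{(j)}(0)+NH^{(j)}(0)+O(1),\qquad j=2,3,4 .
\]
It remains to differentiate:
\begin{gather*}
g'(0)=-4\theta_0a,\qquad g''(0)=2b^2,\qquad
g'''(0)=-\frac{3(\theta_1^2-\theta_0^2)^3}{8\theta_0^5}=-\frac{12b^3}{\sqrt{2\theta_0}},\\
f'(0)=-2a,\qquad f''(0)=\frac{b^2}{\theta_0}+\frac{2a(\theta_1^2-\theta_0^2)}{\theta_0^2},\qquad
H''(0)=\frac{f'(0)^2-f''(0)}2=-2pb^2 .
\end{gather*}
This gives $\kappa_2,\kappa_3,\kappa_4$. The formula for $\kappa_1$ is the derivative of \eqref{eq:cgf} at zero.
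\end{proof}

\subsection{The two errors of a likelihood ratio test}\label{sec:errors}

\begin{lemma}\label{lem:edge}
Let $W=\sum_j\mu_j(Z_j^2-1)$, where the $Z_j$ are independent standard Gaussians, and the $\mu_j\ge0$ are summable with $2\sum_j\mu_j^2=1$. Let $k_3=8\sum_j\mu_j^3$ and $k_4=48\sum_j\mu_j^4$ be the third and fourth cumulants of $W$. If $k_4\le3/64$, then $W$ has a continuous distribution and, with an absolute constant $C$,
\[
\sup_{x\in\bR}\Big|\bP(W\le x)-\Phi(x)-\frac{k_3}6(1-x^2)\phi(x)\Big|\le Ck_4 .
\]
\end{lemma}

\begin{proof}
We have $\bE e^{itW}=e^{\psi(t)}$, where $\psi(t)=-\sum_j\big(i\mu_jt+\frac12\ln(1-2i\mu_jt)\big)$. Since $|1-2i\mu_jt|\ge1$, we have $|\psi'''|\le k_3$ and $|\psi''''|\le k_4$ on all of $\bR$. By Taylor's formula, $v(t)=\psi(t)+t^2/2$ satisfies
\begin{equation}\label{eq:taylor}
|v(t)|\le\frac{k_3|t|^3}6,\qquad\Big|v(t)-\frac{k_3(it)^3}6\Big|\le\frac{k_4t^4}{24},\qquad t\in\bR .
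\end{equation}

The assumption on $k_4$ gives $32\mu_j^2\le1$. Concavity of the logarithm then yields $\ln(1+4\mu_j^2t^2)\ge32\mu_j^2\ln(1+t^2/8)$, and so
\[
|e^{\psi(t)}|=\prod_j(1+4\mu_j^2t^2)^{-1/4}\le B(t):=(1+t^2/8)^{-4}.
\]
As $B$ is integrable, $W$ has a density. Also $e^{-t^2/2}\le B(t)$, so $|e^\zeta|\le B(t)$ for $\zeta$ on the segment from $-t^2/2$ to $\psi(t)$. Consequently $|e^{\psi}-e^{-t^2/2}(1+v)|\le\frac12|v|^2B$. By Cauchy--Schwarz, $k_3^2\le\frac23k_4$, and \eqref{eq:taylor} now gives
\begin{equation}\label{eq:fourier}
\Big|e^{\psi(t)}-e^{-t^2/2}\Big(1+\frac{k_3(it)^3}6\Big)\Big|\le k_4\,(t^4+t^6)B(t),\qquad t\in\bR .
\end{equation}

Let $F(x)$ be the difference to be estimated. The left side of \eqref{eq:fourier} is $|\int e^{itx}dF(x)|$, and $F$ is integrable because $\bE|W|<\infty$. Fourier inversion \eqref{eq:inv} proves the claim with $C=\frac1{2\pi}\int_\bR(|t|^3+|t|^5)B(t)\,dt<\infty$.
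\end{proof}

Put $s=\sqrt{\kappa_2}$. By Lemma~\ref{lem:cum}, $s\sim b\sqrt n$.

\begin{lemma}\label{lem:errors}
Write a threshold as $c=e^{\kappa_1-sx}$. Uniformly in $x\in\bR$,
\begin{align}
\bP_{\theta_0}(L\ge c)&=\Phi(x)+\frac{(1-x^2)\phi(x)}{\sqrt{2\theta_0n}}+o(n^{-1/2}),\label{eq:I}\\
\bP_{\theta_1}(L<c)&=\frac cs\,\big(\phi(x)+o(1)\big).\label{eq:II}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:LR}, $\ln L$ is a constant minus a positive combination of $X$ and $Y$. Under $\bP_{\theta_0}$, this combination is the squared norm of a centered Gaussian vector in $\bR^N\oplus L^2([0,T];\bR^N)$. By \eqref{eq:KL}, the variable $W=(\kappa_1-\ln L)/s$ has the form considered in Lemma~\ref{lem:edge}, with
\[
k_3=-\frac{\kappa_3}{s^3}\sim\frac6{\sqrt{2\theta_0n}},\qquad k_4=\frac{\kappa_4}{s^4}=O(1/n).
\]
Since $\{L\ge c\}=\{W\le x\}$, this proves \eqref{eq:I}.

Next, $L=ce^{-s(W-x)}$, so by Fubini's theorem
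\[
\bP_{\theta_1}(L<c)=c\,\bE_{\theta_0}\big[e^{-s(W-x)};\,W>x\big]
=c\int_0^\infty e^{-y}\,\bP_{\theta_0}(x<W\le x+y/s)\,dy .
\]
The functions $\phi$ and $(1-x^2)\phi$ have bounded derivatives. Thus, by \eqref{eq:I}, the probability in the integral equals $\phi(x)y/s+O((y+y^2)/n)+o(n^{-1/2})$, uniformly in $x\in\bR$ and $y\ge0$. Integration gives \eqref{eq:II}.
\end{proof}

\begin{proposition}\label{prop:opt}
Suppose that the tests $R^*=\{L\ge c\}$ satisfy $\bP_{\theta_0}(R^*)\to\alpha$. Then
\begin{equation}\label{eq:sharp}
\cE(R^*)\sim\frac{c\,\phi(q)}{b\sqrt n},
\end{equation}
and $\liminf\cE(R)/\cE(R^*)\ge1$ whenever $\limsup\sqrt n\,\big(\bP_{\theta_0}(R)-\bP_{\theta_0}(R^*)\big)\le0$.
\end{proposition}

\begin{proof}
By \eqref{eq:I}, $x\to q$, so \eqref{eq:II} gives \eqref{eq:sharp}. Dividing \eqref{eq:NP} by $\cE(R^*)$, we obtain
\[
\frac{\cE(R)}{\cE(R^*)}\ge1-\frac{b+o(1)}{\phi(q)}\,\sqrt n\,\big(\bP_{\theta_0}(R)-\bP_{\theta_0}(R^*)\big).\qedhere
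\]
\end{proof}

Only the Type~I errors of the explicit tests remain to be found. Suppose that
\begin{equation}\label{eq:y}
N=O(\sqrt n),\qquad\ln c=\kappa_1-bq\sqrt n-by,\qquad y=O(1).
\end{equation}
Lemma~\ref{lem:cum} gives $s=b\sqrt n\,(1-pN/n+O(1/n))$, whence
\[
x=\frac{bq\sqrt n+by}{s}=q+\frac1{\sqrt n}\Big(y+\frac{pqN}{\sqrt n}\Big)+O(1/n).
\]
Substituting in \eqref{eq:I}, we find
\begin{equation}\label{eq:size}
\sqrt n\,\big(\bP_{\theta_0}(L\ge c)-\alpha\big)=\phi(q)\Big[y+\frac{1-q^2}{\sqrt{2\theta_0}}+\frac{pqN}{\sqrt n}\Big]+o(1).
\end{equation}

\subsection{Large times: proofs}

\begin{proof}[Proof of Theorem~\ref{th:T}]
The threshold $c_\alpha^\delta(T)$ satisfies \eqref{eq:y} with
\[
y=\delta\sqrt M+\frac ab\sum_{k=1}^N\big(1-e^{-2\theta_0\tau_k}\big)\longrightarrow\delta\sqrt M+\frac{aN}b,
\]
and $N/\sqrt n\to0$. Dividing \eqref{eq:size} by $\sqrt M$ and using \eqref{eq:ab}, we get $\sqrt T(\bP_{\theta_0}(R_T^\delta)-\alpha)\to\alpha_1(\delta)$. Thus $(R_T^\delta)\in\cK_\alpha^\sharp(\delta)$, and every $(R_T)$ in this class satisfies the condition of Proposition~\ref{prop:opt} with $R^*=R_T^\delta$.
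\end{proof}

\subsection{Large number of Fourier modes: proofs}

\begin{proof}[Proof of Theorem~\ref{th:N}]
The threshold $\widehat c_\alpha^{\,\delta}(N)$ satisfies \eqref{eq:y} with
\[
y=\delta\sqrt T-\frac ab\sum_{k=1}^Ne^{-2\theta_0\tau_k}\longrightarrow\delta\sqrt T-\frac{aS}b,
\]
and $N/\sqrt n\to\nu/\sqrt T$. Dividing \eqref{eq:size} by $\sqrt T$ and using \eqref{eq:ab}, we get
\begin{equation}\label{eq:sizeN}
\sqrt M\,\big(\bP_{\theta_0}(\widehat R_N^\delta)-\alpha\big)\longrightarrow\widehat\alpha_1(\delta).
\end{equation}
Proposition~\ref{prop:opt} now applies as before.
\end{proof}

This completes the proof of the two main theorems.

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
With a constant smaller than $\widehat\alpha_1(\delta)$, the class does not contain $(\widehat R_N^\delta)$, by \eqref{eq:sizeN}. A larger constant equals $\widehat\alpha_1(\delta')$ for some $\delta'>\delta$. Then $(\widehat R_N^{\delta'})$ is asymptotically the most powerful in the class by Theorem~\ref{th:N}, and \eqref{eq:sharp} gives
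\[
\cE(\widehat R_N^{\delta'})/\cE(\widehat R_N^{\delta})\longrightarrow e^{-b\sqrt T(\delta'-\delta)}<1 .
\]
By \eqref{eq:ab}, reversing the sign of $S$ corresponds to $\delta'-\delta=2aS/(b\sqrt T)$.
\end{proof}

\begin{remark}
The sign can be checked independently of \eqref{eq:cgf}. Computing $\bE_{\theta_0}\ln L=-\frac12(\theta_1-\theta_0)^2\,\bE_{\theta_0}Y$ directly gives the same $\kappa_1$. The mean depends on $N-\sum_{k\le N}e^{-2\theta_0\tau_k}$, so $S$ must enter $\widehat\alpha_1$ with the sign opposite to that of $N$ in $\alpha_1$. In \cite{CX}, the wrong sign first appears in the formula for $\psi_1$ in the proof of Lemma~4.13.
\end{remark}

\begin{remark}\label{rem:joint}
Proposition~\ref{prop:opt} does not restrict $\beta/d$, and it allows $N$ and $T\ge T_0$ to grow together. Take $c=e^{\kappa_1-sx}$ with $x=q-(1-q^2)/\sqrt{2\theta_0n}$; this threshold is explicit by \eqref{eq:cgf}. By \eqref{eq:I}, $\bP_{\theta_0}(L\ge c)=\alpha+o(n^{-1/2})$. Hence, in all these cases, $\{L\ge c\}$ is asymptotically the most powerful among tests with $\limsup\sqrt{MT}\,(\bP_{\theta_0}(R)-\alpha)\le0$.
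\end{remark}

\subsection{On non-optimality in the classes $\cK_\alpha^*$ and $\widetilde\cK_\alpha$}

\begin{proof}[Proof of Theorems~\ref{th:negT} and~\ref{th:negN}]
Let $(R)$ belong to the class, so that $\alpha'=\max\{\alpha,\bP_{\theta_0}(R)\}\to\alpha$. For large $n$, the null distribution of $L$ is continuous by Lemma~\ref{lem:edge}, and we can choose $c>0$ with $\bP_{\theta_0}(L\ge c)=\alpha'$. By \eqref{eq:NP}, $\cE(R)\ge\cE(\{L\ge c\})$.

Let $R'=\{L\ge c/e\}$. Passing from $c$ to $c/e$ changes $x$ by $1/s\to0$. Hence $\bP_{\theta_0}(R')\to\alpha$ by \eqref{eq:I}, and $(R')$ belongs to the class. Applying \eqref{eq:sharp} to both thresholds gives $\limsup\cE(R')/\cE(R)\le1/e<1$.
\end{proof}

\appendix
\section{Appendix}

\paragraph{Karhunen--Lo\`eve expansion.}
Let $\xi$ be a centered Gaussian vector in a separable Hilbert space. Its covariance operator has summable eigenvalues $\ell_j\ge0$, and expansion in an eigenbasis gives
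\begin{equation}\label{eq:KL}
\|\xi\|^2\overset{d}{=}\sum_j\ell_jZ_j^2,
\end{equation}
with independent standard Gaussians $Z_j$.

\paragraph{Fourier inversion.}
Let $F:\bR\to\bR$ be continuous, integrable and of bounded variation, and let $\chi(t)=\int e^{itx}dF(x)$. Integration by parts shows that the Fourier transform of $F$ is $i\chi(t)/t$. If this function is integrable, the inversion formula gives
\begin{equation}\label{eq:inv}
\sup_x|F(x)|\le\frac1{2\pi}\int_\bR\frac{|\chi(t)|}{|t|}\,dt .
\end{equation}

\end{document}
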